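\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\Ql}{\bar{\mathbb Q}_\ell}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Ver}{\mathsf V}
\newcommand{\Trss}{\Tr^{ss}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
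\numberwithin{equation}{section}
\title[$\Gamma_1(p)$-level via the Fourier transform]
{Shimura varieties with $\Gamma_1(p)$-level via the Fourier transform:
the Drinfeld case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haines and Rapoport found an explicit test function for Shimura varieties of
Drinfeld type with pro-$p$ Iwahori level, and proved that it is central. We give
a short proof of their theorem. We write the function as a product over the
diagonal entries of a matrix in the Iwahori order. The counting points formula
then follows from Kottwitz's results at hyperspecial level, and centrality
follows from one Fourier transform on the matrix algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
The Langlands--Kottwitz method computes local zeta functions of Shimura
varieties by writing Lefschetz numbers as sums of orbital integrals. At a prime
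of bad reduction, the singularities of the integral model enter this sum through
one function on a $p$-adic group, the test function. One wants a formula for
this function. One also wants it to be central in its Hecke algebra, since that
is what allows the comparison with the trace formula.

We fix the terminology. Let $Sh$ be a model over $\Z_p$ of a Shimura variety for
a group $G$, with level $K^pK_p$ and complex of nearby cycles $R\Psi$. Let $k$
be the field with $q=p^r$ elements, $\Phi$ its geometric Frobenius, and
$L=W(k)[1/p]$. A function $\phi$ on $G_r=G(L)$ is a \emph{test function} if
\begin{equation}\label{count}
\sum_{y\in Sh(k)}\Trss(\Phi,R\Psi_y)
=\sum_{(\gamma_0;\gamma,\delta)}c(\gamma_0;\gamma,\delta)\,
\mathrm O_\gamma(1_{K^p})\,\mathrm{TO}_{\delta\sigma}(\phi).
\end{equation}
The right side is explained in \S\ref{sec:count}. For PEL varieties of type $A$
or $C$ with $K_p$ hyperspecial, Kottwitz \cite{K92} proved \eqref{count} with
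$\phi$ the characteristic function of a double coset. For split groups and
Iwahori level, one may take a multiple of a Bernstein function
\cite{H01,HN,H05}.

This article concerns the Drinfeld case, where $G$ is a unitary similitude group
of signature $(1,d-1)$ with $G_{\Q_p}=\GL_d\times\mathbb G_m$. The level at $p$
is the subgroup $I^+$ of $\GL_d(\Z_p)\times\Z_p^\times$ whose first component is
unipotent upper triangular modulo $p$. We write $\A_1$ for the integral model,
and $I_r^+\subset G_r$ for the analogue of $I^+$ over $L$.

Let $\fA$ be the ring of matrices over $W(k)$ that are upper triangular modulo
$p$, and let $v$ be the valuation of $L$. Put
\[
\Omega_0=\{(g,c)\in G_r\mid g^{-1}\in\fA,\ v(\det g)=v(c)=-1\}.
\]
For $b=(g,c)\in\Omega_0$, let $a_1(b),\dots,a_d(b)\in k$ be the diagonal entries
of $g^{-1}$ modulo $p$. Define $\theta:k\to\Z$ by
\[
\theta(0)=1-q,\qquad
\theta(a)=\#\{\lambda\in k\mid\lambda^{p-1}=a\}\quad(a\neq0),
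\]
and set
\begin{equation}\label{phi}
\phi_{r,1}(b)=\frac{\theta(a_1(b))\cdots\theta(a_d(b))}{(q-1)^d\,(1-q)}
\quad(b\in\Omega_0),\qquad \phi_{r,1}(b)=0\quad(b\notin\Omega_0).
\end{equation}
This is the function of Haines and Rapoport in a different form
(Remark \ref{compare}). We prove their main theorem
\cite[Thm.~1.0.1]{HR}, together with its spectral description.

\begin{theorem}\label{main}
Give $G_r$ the Haar measure for which $I_r^+$ has volume $1$.

\smallskip\noindent{\rm(i)} The function $\phi_{r,1}$ is a test function for
$\A_1$.

\smallskip\noindent{\rm(ii)} It lies in the center of the Hecke algebra
$\mathcal H(G_r,I_r^+)$.

\smallskip\noindent{\rm(iii)} Let $\xi=(\xi_1,\dots,\xi_d;\xi_0)$ be a character
of the diagonal torus of $G_r$, trivial on its intersection with $I_r^+$. If
each $\xi_i|_{W(k)^\times}$ factors through the norm to $\F_p^\times$, then
$\phi_{r,1}$ acts on the $I_r^+$-invariants of the normalized principal series
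$i_B^G(\xi)$ by the scalar
\[
q^{(d-1)/2}\,\xi_0(p)^{-1}
\sum_{\substack{1\le j\le d\\ \xi_j\text{ unramified}}}\xi_j(p)^{-1}.
\]
Otherwise it acts by zero.
\end{theorem}

No properness is assumed, and $p=2$ is allowed. For completeness we also derive
the test functions for the isotypical components of the nearby cycles
(Proposition \ref{chi}) and, in the proper case, the formula for the semi-simple
zeta function (Corollary \ref{zeta}).

The proof rests on the product form of \eqref{phi}. A point of the
$\Gamma_0(p)$-level scheme $\A_0$ carries $d$ group schemes of order $p$, and
the $a_i$ are the entries of Verschiebung on their Dieudonn\'e modules. If
$a_i\ne0$, the $i$-th group scheme has $\theta(a_i)$ rational generators. If
$a_i=0$, it accounts for a branch of the special fiber, which contributes the
factor $1-q=\theta(0)$. This leads to (i). For (ii), observe that
\begin{equation}\label{zero}
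\sum_{a\in k}\theta(a)=(1-q)+\#k^\times=0.
\end{equation}
Hence the Fourier transform of $\prod_i\theta(m_{ii})$, viewed as a function of
$m\in\fA$ and extended by zero to all matrices, is supported on the unit group
$\fA^\times$. There it is a symmetric function of the diagonal entries, and such
a function is visibly central. The inverse Fourier transform is convolution with
a class function, so it preserves centrality.

The proof in \cite{HR} splits the nearby cycles according to characters, matches
each piece with a Bernstein function of a Levi subgroup, and uses the Hecke
algebra isomorphisms of Goldstein, Morris and Roche. Horn \cite{Ho} recovers the
explicit formula starting from the Bernstein center, by means of the same
isomorphisms and Kazhdan--Lusztig $R$-polynomials. Scholze \cite{Sc2} obtains
central test functions at principal congruence levels in the proper case; he
uses base change for $\GL_d$, and his functions are not explicit. The proof given
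here needs no types, no Bernstein functions, no combinatorics of the Bruhat order
and no base change, and it does not presuppose the theorem for Iwahori level.
Part (ii) is proved from first principles. Part (i) uses Oort--Tate and
Dieudonn\'e theory, the semi-stability of $\A_0$, purity, and Kottwitz's
description of the points at hyperspecial level. Part (iii) uses the generic
irreducibility of principal series. The monodromy theorem of \cite{HR}, and the
sheaf-theoretic statements there that are finer than traces, are not needed and
are not reproved.

Several of the ingredients are borrowed. The local equations for $\A_1$ and the
description of generators by Dieudonn\'e modules come from \cite[\S\S3, 8]{HR};
we include the short arguments. From Scholze \cite{Sc1,Sc2} we take the
computation of semi-simple traces through inertia cohomology and purity, and the
idea of counting at hyperspecial level with weights. The class function in
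\S\ref{sec:central} is a truncation of the kernel of Godement and Jacquet
\cite{GJ}, whose relation to the Bernstein center is well known \cite{BK,JL}.
What appears to be new is the use of this kernel, through \eqref{phi} and
\eqref{zero}, to prove that a test function is central. The argument is special
to the Drinfeld case. For $\Gamma_1(p)$-level in other cases see \cite{Ma,PR}
and the work of Haines, Li and Stroh referred to in \cite{Ma}.

The paper is arranged as follows. After fixing notation in \S\ref{sec:not}, we
describe the moduli schemes in \S\ref{sec:moduli} and their nearby cycles in
\S\ref{sec:nearby}. In \S\ref{sec:trace} we prove a pointwise form of (i), and
in \S\ref{sec:count} we sum it. Parts (ii) and (iii) are proved in
\S\ref{sec:central}, which can be read right after \S\ref{sec:not}. The two
complements occupy \S\ref{sec:chi} and \S\ref{sec:zeta}.

\section{Notation}\label{sec:not}

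We fix a prime $\ell\ne p$ and an isomorphism $\Ql\cong\C$. Let $\cO=W(k)$, let
$\sigma$ be its Frobenius automorphism, and let $N:k\to\F_p$ be the norm. For
$a\ne0$ we have $\theta(a)=p-1$ if $Na=1$, and $\theta(a)=0$ otherwise. Let
$T\subset B\subset\GL_d$ be the diagonal and the upper triangular subgroups. We
embed $T(k)$ in $T(\cO)$ by Teichm\"uller representatives.

Put $\Lambda_i=(p^{-1}\cO)^i\oplus\cO^{d-i}$ for $0\le i\le d$. Then $\fA$ is the
ring of matrices that preserve every $\Lambda_i$. An element $m\in\fA$ acts on
the line $\Lambda_i/\Lambda_{i-1}$ by $\bar m_i:=m_{ii}\bmod p$. The map
$m\mapsto(\bar m_i)_i$ is a ring homomorphism $\fA\to k^d$, whose kernel we call
$\fP$. In $G_r=\GL_d(L)\times L^\times$ we have the subgroups
\[
K_r=\GL_d(\cO)\times\cO^\times,\qquad I_r=\fA^\times\times\cO^\times,\qquad
I_r^+=(1+\fP)\times\cO^\times,
\]
with $[I_r:I_r^+]=(q-1)^d$. Let $\mu=((1,0,\dots,0),1)$ be the Shimura
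cocharacter and $\mu^*$ its dual. The compact open set $\Omega_0$ is contained in
\[
\Omega:=K_r\mu^*(p)K_r=\{(g,c)\mid g^{-1}\in\mathrm M_d(\cO),\
v(\det g)=v(c)=-1\}.
\]
The $a_i$ are $I_r^+$-bi-invariant, so $\phi_{r,1}\in\mathcal H(G_r,I_r^+)$. For
$u\in I_r$ we have $a_i(u^{-1}b\sigma(u))=\bar u_i^{\,1-p}a_i(b)$. Hence
$Na_i$ and $\phi_{r,1}$ are invariant under $\sigma$-conjugation by $I_r$.

\section{The moduli schemes}\label{sec:moduli}

\subsection{Definitions}
The global data are those of \cite[\S3.1]{HR}. Thus $F$ is an imaginary quadratic
field in which $p=\fp\bar\fp$ splits, and $D$ is a central simple $F$-algebra of
dimension $d^2$ with an involution $*$ of the second kind and with
$D_\fp\cong\mathrm M_d(\Q_p)$. The group $G$ consists of the $x\in D^\times$ with
$xx^*\in\mathbb G_m$, and has signature $(1,d-1)$. We fix a sufficiently small
$K^p\subset G(\bA_f^p)$.

Let $\A$ be Kottwitz's smooth model over $\Z_p$, with hyperspecial level at $p$
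\cite[\S5]{K92}. It classifies abelian schemes $A$ up to prime-to-$p$ isogeny,
with an action of a maximal $\Z_{(p)}$-order in $D^{\rm opp}$ satisfying the
determinant condition, a class of prime-to-$p$ polarizations, and a $K^p$-level
structure. The idempotent $e_{11}\in\mathrm M_d(\Z_p)$ cuts out a $p$-divisible
group $X=e_{11}A[\fp^\infty]$ of height $d$ and dimension $1$. The scheme $\A_0$
over $\A$ classifies flags
\[
0=H_0\subset H_1\subset\dots\subset H_d=X[p]
\]
of finite flat subgroup schemes such that each $\G_i=H_i/H_{i-1}$ has order $p$.
(This is the flag form of the definition in \cite[\S3.3]{HR}.)

By Oort and Tate \cite{OT}, we can write, Zariski locally on $\A_0$,
\[
\G_i=\Spec\cO_{\A_0}[Z]/(Z^p-\tau_iZ),
\]
with zero section $Z=0$, where $\tau_i$ divides $p$. The group scheme $\G_i$ is
\'etale exactly where $\tau_i$ is invertible. Its \emph{scheme of generators} is
given by $Z^{p-1}=\tau_i$. Over a field, the generators of an \'etale $\G_i$ are
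therefore its non-zero points, and the only generator of a non-\'etale $\G_i$ is
$0$. By definition, $\pi:\A_1\to\A_0$ classifies a generator of each $\G_i$. So
locally
\begin{equation}\label{A1}
\A_1=\Spec\cO_{\A_0}[z_1,\dots,z_d]/(z_i^{p-1}-\tau_i)_{1\le i\le d}.
\end{equation}
The group $T(\F_p)$ acts on $\A_1$ by scaling the generators.

\subsection{Local structure}
Let $D_i\subset\A_0\otimes\F_p$ be the reduced locus where $\G_i$ is not
\'etale. For a point $x$ of $\A_0\otimes\F_p$, put $S(x)=\{i\mid x\in D_i\}$. We
use the following standard consequence of the theory of local models
(\cite{RZ} and \cite[Prop.~4.13]{Go}; see also \cite[Prop.~3.4]{TY}).

\begin{theorem}\label{sst}
The scheme $\A_0$ is regular and flat over $\Z_p$. The $D_i$ are smooth divisors
which cross normally, and $\operatorname{div}(p)=D_1+\dots+D_d$.
\end{theorem}

The divisor of $\tau_i$ has support $D_i$, and it is reduced because $\tau_i$
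divides $p$. So $\tau_i$ is a local equation for $D_i$.

\begin{cor}\label{local}
Let $y\in\A_1(\bar k)$ lie above $x$, let $R_y$ be the strict henselization of
$\A_1$ at $y$, and put $S=S(x)$. Then $R_y$ is regular, the $z_i$ with $i\in S$
are part of a regular system of parameters, and $p$ is a unit times
$\prod_{i\in S}z_i^{p-1}$.
\end{cor}

\begin{proof}
Let $R$ be the strict henselization of $\A_0$ at $x$. For $i\notin S$, the
equation $z_i^{p-1}=\tau_i$ is \'etale over $R$. Hence
$R_y=R[z_i]_{i\in S}/(z_i^{p-1}-\tau_i)$, which is finite and free over $R$.
Complete the $\tau_i$ $(i\in S)$ to a regular system of parameters of $R$.
Replacing each $\tau_i$ by $z_i$ gives $\dim R_y$ generators of the maximal
ideal of $R_y$. Finally, $p$ is a unit times $\prod_{i\in S}\tau_i$.
\end{proof}

\section{Nearby cycles}\label{sec:nearby}

\subsection{The semi-simple trace}
Let $\mathcal I\subset\Gal(\bar L/L)$ be the inertia group, and let $W$ be a
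finite-dimensional $\ell$-adic representation of $\Gal(\bar L/L)$. Choose a
stable filtration of $W$ such that $\mathcal I$ acts on $\operatorname{gr}W$
through a finite quotient. By definition
$\Trss(\Phi,W)=\Tr(\Phi,(\operatorname{gr}W)^{\mathcal I})$, and for complexes
one takes alternating sums \cite[\S3.1]{HN}. We have
\begin{equation}\label{inertia}
(1-q)\Trss(\Phi,W)=\Tr\big(\Phi,R\Gamma(\mathcal I,W)\big).
\end{equation}
Indeed, both sides are additive in $W$, so we may assume that $\mathcal I$ acts
through a finite quotient. Then $H^0(\mathcal I,W)=W^{\mathcal I}$ and
$H^1(\mathcal I,W)=W^{\mathcal I}(-1)$, and the higher groups vanish.

\subsection{The stalks on $\A_1$}
Let $R\Psi_1$ be the complex of nearby cycles of $\Ql$ on $\A_1$. We use
absolute purity in the following form \cite[Exp.~XVI, \S3.1]{ILO}. Let $R$ be a
strictly henselian regular local ring in which $\ell$ is invertible, let
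$z_1,\dots,z_s$ be part of a regular system of parameters, and let
$U=\Spec R[1/z_1\cdots z_s]$. Then the Kummer classes of the $z_i$ form a basis
of $H^1(U,\Ql(1))$, and $H^*(U,\Ql)$ is the exterior algebra on $H^1(U,\Ql)$.

The Hochschild--Serre spectral sequence identifies
$R\Gamma(\mathcal I,R\Psi_{1,y})$ with $R\Gamma(\Spec R_y[1/p],\Ql)$. By
Corollary \ref{local} and purity we get, for $y\in\A_1(\bar k)$ above $x$,
\begin{equation}\label{stalk}
H^n(\mathcal I,R\Psi_{1,y})=\textstyle\bigwedge^n\big(\Ql(-1)^{S(x)}\big).
\end{equation}
As a basis in degree one we take the Kummer classes of the $\tau_i=z_i^{p-1}$
for $i\in S(x)$. Since the $\tau_i$ are functions on $\A_0$, the identification
\eqref{stalk} is compatible with Frobenius and with $T(\F_p)$.

\begin{prop}\label{nearby}
For $y\in\A_1(k)$ above $x$, we have
$\Trss(\Phi,R\Psi_{1,y})=(1-q)^{|S(x)|-1}$.
\end{prop}

\begin{proof}
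Put $s=|S(x)|$. The alternating trace of $\Phi$ on \eqref{stalk} is
$\sum_n(-1)^n\binom snq^n=(1-q)^s$. Now apply \eqref{inertia}.
\end{proof}

\section{The trace of Frobenius at a point}\label{sec:trace}

\subsection{The fibers of $\A_0\to\A$}
Let $P\in\A(k)$, with abelian variety $A$. We follow the conventions of
\cite{K92}. Let $H(A)$ be the $\cO$-dual of $H^1_{\rm crys}(A/\cO)$, with the
$\sigma^{-1}$-linear operator $\Ver$ dual to Frobenius. Identify $H(A)$,
compatibly with the endomorphisms and with the pairing up to a unit, with the
standard self-dual lattice whose stabilizer is $K_r$. Then $\Ver^{-1}=b_P\sigma$
for an element $b_P=(g,c)\in\Omega$, which is well defined up to
$\sigma$-conjugation by $K_r$. The covariant Dieudonn\'e module of $X$ is the
summand $e_{11}H(A)_\fp=\Lambda_0$, on which $\Ver=\sigma^{-1}\circ g^{-1}$.

\begin{lemma}\label{flags}
The points of $\A_0(k)$ above $P$ are in bijection with the cosets
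$uI_r\in K_r/I_r$ such that $u^{-1}b_P\sigma(u)\in\Omega_0$.
\end{lemma}

\begin{proof}
By Dieudonn\'e theory, the flags $H_\bullet$ correspond to the complete chains of
lattices $\Lambda_0=M_0\subset\dots\subset M_d=p^{-1}\Lambda_0$ that are stable
under $\Ver$ and $p\Ver^{-1}$. Here $M_i$ is the module of $X/H_i$. If
$\Ver M_i\subset M_i$, then this inclusion has colength one, so
$pM_i\subset\Ver M_i$. Hence stability under $\Ver$ suffices. The complete chains
are the $u\Lambda_\bullet$ with $u\in K_r/I_r$, and $u\Lambda_\bullet$ is stable
under $\Ver$ if and only if $\sigma(u)^{-1}g^{-1}u\in\fA$.
\end{proof}

For the point $x\in\A_0(k)$ corresponding to $uI_r$ we put
$b_x=u^{-1}b_P\sigma(u)\in\Omega_0$. This element is well defined up to
$\sigma$-conjugation by $I_r$.

\subsection{The fibers of $\A_1\to\A_0$}

\begin{lemma}\label{gens}
Let $x\in\A_0(k)$ and $a_i=a_i(b_x)$. Then $S(x)=\{i\mid a_i=0\}$, and there is a
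bijection, equivariant for $\Gal(\bar k/k)$ and $T(\F_p)$,
\[
\pi^{-1}(x)(\bar k)\cong
\{\lambda\in\bar k^d\mid\lambda_i^{p-1}=a_i\text{ for all }i\}.
\]
\end{lemma}

\begin{proof}
After the change of basis by $u$, the covariant Dieudonn\'e module of $\G_i$ is
the line $\Lambda_i/\Lambda_{i-1}=k$, with
$\Ver\lambda=\sigma^{-1}(a_i\lambda)$. The group $\G_i(\bar k)$ is the group of
$\Ver$-fixed vectors in this module over $\bar k$, that is,
$\{\lambda\in\bar k\mid\lambda^p=a_i\lambda\}$. So $\G_i$ is \'etale if and only
if $a_i\ne0$. The generators are the non-zero points if $a_i\ne0$, and the point
$0$ if $a_i=0$. In both cases they are the solutions of $\lambda^{p-1}=a_i$.
\end{proof}

\begin{prop}\label{pointwise}
For every $x\in\A_0(k)$,
\[
\sum_{y\in\A_1(k),\ \pi(y)=x}\Trss(\Phi,R\Psi_{1,y})=(q-1)^d\,\phi_{r,1}(b_x).
\]
\end{prop}

\begin{proof}
By Lemma \ref{gens}, the sum has $\prod_{i\notin S(x)}\theta(a_i)$ terms. By
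Proposition \ref{nearby}, each of them equals
$(1-q)^{-1}\prod_{i\in S(x)}\theta(a_i)$.
\end{proof}

\section{The counting points formula}\label{sec:count}

\subsection{Recollections at hyperspecial level}
In \eqref{count}, the sum runs over the equivalence classes of triples
$(\gamma_0;\gamma,\delta)\in G(\Q)\times G(\bA_f^p)\times G_r$ whose Kottwitz
invariant is defined and trivial, and $c(\gamma_0;\gamma,\delta)$ is Kottwitz's
volume factor \cite[\S\S2--3]{K90}. We give $K^p$ volume $1$. With
$G_{\delta\sigma}\subset G_r$ the twisted centralizer of $\delta$,
\[
\mathrm O_\gamma(f)=\int_{G(\bA_f^p)_\gamma\backslash G(\bA_f^p)}
f(g^{-1}\gamma g)\,d\bar g,\qquad
\mathrm{TO}_{\delta\sigma}(\phi)=\int_{G_{\delta\sigma}\backslash G_r}
\phi(g^{-1}\delta\sigma(g))\,d\bar g.
\]
Let $Y(\gamma,\delta)$ be the set of $(g',g)\in G(\bA_f^p)/K^p\times G_r/K_r$
such that $g'^{-1}\gamma g'\in K^p$ and $g^{-1}\delta\sigma(g)\in\Omega$. The
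following theorem concerns only the smooth scheme $\A$.

\begin{theorem}[Kottwitz {\cite[\S\S14--19]{K92}}]\label{kottwitz}
Each isogeny class in $\A(k)$ determines a triple $(\gamma_0;\gamma,\delta)$ as
above, and a $\Q$-group $J$ with
$J(\bA_f)\cong G(\bA_f^p)_\gamma\times G_{\delta\sigma}$. Moreover:

\smallskip\noindent{\rm(a)} The group $J(\Q)$ acts freely on $Y(\gamma,\delta)$,
and the isogeny class is in bijection with the quotient. The point $P$ given by
$(g',g)$ has $b_P=g^{-1}\delta\sigma(g)$.

\smallskip\noindent{\rm(b)} For any triple with $Y(\gamma,\delta)\ne\emptyset$,
the sum of $\vol(J(\Q)\backslash J(\bA_f))$ over the isogeny classes that give
rise to it equals $c(\gamma_0;\gamma,\delta)$.
\end{theorem}

In general (b) involves an extra factor $|\ker^1(\Q,G)|$, which is $1$ for our
group \cite[\S7]{K92}.

\subsection{Counting with weights}

\begin{prop}\label{weights}
Let $\phi$ be a locally constant function on $G_r$ that vanishes outside
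$\Omega_0$ and is invariant under $\sigma$-conjugation by $I_r$. Give $I_r$
volume $1$. Then
\[
\sum_{x\in\A_0(k)}\phi(b_x)=\sum_{(\gamma_0;\gamma,\delta)}
c(\gamma_0;\gamma,\delta)\,\mathrm O_\gamma(1_{K^p})\,
\mathrm{TO}_{\delta\sigma}(\phi).
\]
\end{prop}

\begin{proof}
By Lemma \ref{flags}, the points above $P\in\A(k)$ contribute
$\int_{K_r}\phi(u^{-1}b_P\sigma(u))\,du$ to the left side. Since $\phi$ is
supported in $\Omega$, Theorem \ref{kottwitz}(a) shows that the points above one
isogeny class contribute
\begin{multline*}
\int_{J(\Q)\backslash(G(\bA_f^p)\times G_r)}
1_{K^p}(g'^{-1}\gamma g')\,\phi(g^{-1}\delta\sigma(g))\,dg'\,dg\\
=\vol(J(\Q)\backslash J(\bA_f))\,\mathrm O_\gamma(1_{K^p})\,
\mathrm{TO}_{\delta\sigma}(\phi).
\end{multline*}
Sum over the isogeny classes using (b). A triple with
$Y(\gamma,\delta)=\emptyset$ contributes zero to the right side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
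Combine Proposition \ref{pointwise} with Proposition \ref{weights} for
$\phi=(q-1)^d\phi_{r,1}$. The factor $(q-1)^d=[I_r:I_r^+]$ is absorbed by passing
to the measure for which $I_r^+$ has volume $1$.
\end{proof}

\section{Centrality of the test function}\label{sec:central}

The function $\phi_{r,1}$ is the tensor product of a function $\phi$ on
$\GL_d(L)$ with the characteristic function of $p^{-1}\cO^\times\subset L^\times$.
The second factor is central, and it acts on an unramified character $\xi_0$ by
$\xi_0(p)^{-1}$. So it is enough to treat $\phi$. In this section we write
$G=\GL_d(L)$, $I=\fA^\times$ and $I^+=1+\fP$, with $\vol(I^+)=1$.

Define $\Theta$ on $\mathrm M_d(L)$ by $\Theta(m)=\prod_i\theta(\bar m_i)$ for
$m\in\fA$, and $\Theta(m)=0$ otherwise. With $C=(q-1)^{-d}(1-q)^{-1}$, we have
$\phi(g)=C\,\Theta(g^{-1})$ if $v(\det g)=-1$, and $\phi(g)=0$ otherwise.

\subsection{A Fourier transform}
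Choose a character $\psi:L\to\C^\times$ that is trivial on $p\cO$ but not on
$\cO$. It induces a non-trivial character of $k$. By \eqref{zero}, the Fourier
expansion of $\theta$ has no constant term:
\[
\theta(a)=\sum_{t\in k^\times}\eta(t)\,\psi(ta)\qquad(a\in k)
\]
for some $\eta:k^\times\to\C$. Define $h\in\mathcal H(G,I^+)$ by
$h(u)=\prod_i\eta(\bar u_i)$ for $u\in I$, and $h=0$ outside $I$.

\begin{lemma}\label{fourier}
For all $m\in\mathrm M_d(L)$ we have $\Theta(m)=\int_Ih(u)\,\psi(\tr(um))\,du$.
\end{lemma}

\begin{proof}
The group $I$ is the disjoint union of the cosets $tI^+=t+\fP$ for $t\in T(k)$.
Its Haar measure is the restriction of the additive Haar measure for which $\fP$
has volume $1$. The entries $n_{ji}$ of $n\in\fP$ range over $\cO$ for $j<i$ and
over $p\cO$ for $j\ge i$. So the character
$n\mapsto\psi(\tr(nm))=\prod_{i,j}\psi(n_{ji}m_{ij})$ of $\fP$ is trivial exactly
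when $m\in\fA$. The integral therefore vanishes for $m\notin\fA$. For $m\in\fA$
it equals
\[
\sum_{t\in T(k)}\prod_i\eta(t_i)\,\psi(t_i\bar m_i)=\prod_i\theta(\bar m_i).
\qedhere
\]
\end{proof}

\begin{lemma}\label{hcentral}
The function $h$ is central in $\mathcal H(G,I^+)$.
\end{lemma}

\begin{proof}
By the Bruhat decomposition, the algebra is spanned by the characteristic
functions $[n]$ of the double cosets $I^+nI^+$, where $n$ is a monomial matrix.
We have $h=\sum_{t\in T(k)}h(t)[t]$. Since $T(k)$ normalizes $I^+$,
\[
h*[n]=\sum_th(t)\,[tn],\qquad [n]*h=\sum_th(t)\,[(ntn^{-1})n].
\]
The sums agree, because conjugation by $n$ permutes the entries of $t$ and $h(t)$
is symmetric in them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Put $\kappa(g)=C\,\psi(\tr g^{-1})$ if $v(\det g)=-1$, and $\kappa(g)=0$
otherwise. By Lemma \ref{fourier},
\[
(\kappa*h)(g)=\int_I\kappa(gu^{-1})\,h(u)\,du=\phi(g).
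\]
The function $\kappa$ is locally constant and invariant under conjugation, and
$G$ is unimodular. So $\kappa*f=f*\kappa$ for every $f\in\mathcal H(G,I^+)$. With
Lemma \ref{hcentral} this gives
\[
\phi*f=\kappa*h*f=\kappa*f*h=f*\kappa*h=f*\phi .
\]
No convergence question arises, since $f$ and $h$ have compact support.
\end{proof}

\subsection{The action on principal series}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
First, $\phi$ acts on $i_B^G(\xi)^{I^+}$ by a scalar. To see this, fix
$\xi|_{T(\cO)}$ and let the $\xi_i(p)$ vary. Restriction to $\GL_d(\cO)$
identifies all the spaces $i_B^G(\xi)^{I^+}$, and $\phi$ acts by a matrix of
Laurent polynomials in the $\xi_i(p)$. The representation $i_B^G(\xi)$ is
irreducible unless $\xi_i\xi_j^{-1}=|\cdot|$ for some $i,j$
\cite[Thm.~4.2]{BZ}. By (ii) and Schur's lemma, the matrix is scalar on a Zariski
dense set, and hence everywhere.

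Let $e\in i_B^G(\xi)^{I^+}$ be the vector supported on $B(L)I^+$ with $e(1)=1$.
The scalar is
\[
(\phi e)(1)=\int_G\phi(g)e(g)\,dg
=C\sum_m\Theta(m)\,(\delta_B^{1/2}\xi)(m^{-1}),
\]
where $m$ runs over the upper triangular integral matrices with $v(\det m)=1$,
modulo left multiplication by $B(L)\cap I^+$. By row reduction, each class has a
unique representative of the following form. For some $j$ and some $t\in T(k)$,
the diagonal is $(t_1,\dots,pt_j,\dots,t_d)$. The $j-1$ entries above $pt_j$ lie
in a fixed set of representatives of $\cO/p$, and all other entries vanish. So
there are $q^{j-1}$ classes for each pair $(j,t)$, and for them
$\delta_B^{1/2}(m^{-1})=q^{(d+1)/2-j}$. The scalar therefore equals
\[
C\,q^{(d-1)/2}\sum_{j=1}^d\xi_j(p)^{-1}
\Big(\theta(0)\sum_{t\in k^\times}\xi_j(t)^{-1}\Big)
\prod_{i\ne j}\Big(\sum_{t\in k^\times}\theta(t)\,\xi_i(t)^{-1}\Big).
\]
The first bracket is $(1-q)(q-1)$ if $\xi_j$ is unramified, and $0$ otherwise.
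The $i$-th bracket in the product is
$\sum_{\lambda\in k^\times}\xi_i(\lambda^{p-1})^{-1}$. This is $q-1$ if $\xi_i$
is trivial on $(k^\times)^{p-1}=\ker N$, and $0$ otherwise. Since
$C(1-q)(q-1)^d=1$, the assertion follows.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}\label{compare}
We translate \eqref{phi} into the notation of \cite{HR}. Represent elements $w$
of the extended affine Weyl group using permutation matrices and powers of $p$.
The condition $w^{-1}\in\Omega_0$ says that $w$ is $\mu$-permissible, or
equivalently $\mu$-admissible \cite{KR}. The set of critical indices of such a
$w$ is $S=\{i\mid w\Lambda_i=\Lambda_{i-1}\}=\{i\mid a_i(w^{-1})=0\}$. For
$t\in T(k)$ and $i\notin S$ we have $a_i(tw^{-1})=t_i^{-1}$. Hence
\[
\phi_{r,1}(tw^{-1})=(-1)^d(p-1)^{d-|S|}(1-q)^{|S|-d-1}
\]
if $w$ is admissible and $Nt_i=1$ for all $i\notin S$, and
$\phi_{r,1}(tw^{-1})=0$ otherwise. This is the formula of
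\cite[Prop.~12.2.1]{HR}.
\end{remark}

\section{The isotypical components}\label{sec:chi}

Let $\chi=(\chi_1,\dots,\chi_d)$ be a character of $T(\F_p)$, and let $R\Psi_\chi$
be the summand of $\pi_*R\Psi_1$ on which pull-back by $t\in T(\F_p)$ acts as
$\chi(t)$. For a character $\omega$ of $\F_p^\times$, put
$\theta_\omega(a)=\omega(Na)$ for $a\in k^\times$. Put $\theta_\omega(0)=1-q$ if
$\omega$ is trivial, and $\theta_\omega(0)=0$ otherwise. Define
\[
\phi_{r,\chi}(b)=(1-q)^{-1}\prod_i\theta_{\chi_i}(a_i(b))\qquad(b\in\Omega_0),
\]
and extend by zero. Let $e_\chi\in\mathcal H(G_r,I_r^+)$ be the idempotent
supported on $I_r$ with $e_\chi(u)=(q-1)^{-d}\prod_i\chi_i(N\bar u_i)^{-1}$. Then
$e_\chi*\mathcal H(G_r,I_r^+)*e_\chi$ is the algebra
$\mathcal H(G_r,I_r,\chi\circ N)$ of \cite{HR}.

\begin{prop}\label{chi}
For $x\in\A_0(k)$ we have $\Trss(\Phi,R\Psi_{\chi,x})=\phi_{r,\chi}(b_x)$. Hence
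$\phi_{r,\chi}$ is a test function for $R\Psi_\chi$ when $I_r$ has volume $1$. It
is central in $\mathcal H(G_r,I_r,\chi\circ N)$.
\end{prop}

\begin{proof}
By \eqref{stalk}, the group $H^n(\mathcal I,(\pi_*R\Psi_1)_x)$ is the tensor
product of $\bigwedge^n(\Ql(-1)^{S(x)})$ with the space of functions on
$\pi^{-1}(x)(\bar k)$, and $T(\F_p)$ acts only on the latter. By Lemma
\ref{gens}, that space is the tensor product over $i$ of the spaces of functions
on $\{\lambda\mid\lambda^{p-1}=a_i\}$. If $a_i\ne0$, this set is an
$\F_p^\times$-torsor on which the Frobenius morphism is
$\lambda\mapsto\lambda^q=N(a_i)\lambda$. So the $\chi_i$-eigenspace is a line, on
which $\Phi$ acts by $\chi_i(Na_i)$. If $a_i=0$, the set is a point, and only the
trivial character occurs. The first assertion now follows from \eqref{inertia},
and the second from Proposition \ref{weights}.

For all $a\in k$ we have
$\sum_{t\in k^\times}\omega(Nt)^{-1}\theta(at)=(q-1)\theta_\omega(a)$. Hence
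$\phi_{r,\chi}=(q-1)^d\,e_\chi*\phi_{r,1}$, and the last assertion follows from
Theorem \ref{main}(ii).
\end{proof}

Taking $\chi$ trivial recovers the Iwahori level result of \cite{H01}.

\section{The semi-simple zeta function}\label{sec:zeta}

Assume now that $D$ is a division algebra, so that $\A_1$ is proper over $\Z_p$.
The passage from Theorem \ref{main} to the zeta function is the same as in
\cite[\S13]{HR}, and we claim no simplification of it. It uses two further
results. We give $I^+$ and $I_r^+$ volume $1$.

\smallskip\noindent\emph{Base change} (\cite{H12}; see also
\cite[Thm.~C]{Sc2}). For each central $\phi\in\mathcal H(G_r,I_r^+)$ there is a
central $b_r(\phi)\in\mathcal H(G(\Q_p),I^+)$ which acts on $i_B^G(\xi)^{I^+}$ by
the scalar by which $\phi$ acts on $i_B^G(\xi\circ N_{L/\Q_p})^{I_r^+}$. The
functions $\phi$ and $b_r(\phi)$ have matching stable (twisted) orbital
integrals.

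\smallskip\noindent\emph{Pseudo-stabilization} (\cite[\S4]{K90},
\cite[\S\S3--5]{K92b}). If $\phi$ is supported in $\Omega$ and matches $f$ in
this sense, then the right side of \eqref{count} is the trace of
$1_{K^p}\otimes f\otimes f_\infty$ on
$\mathrm L^2:=\mathrm L^2(G(\Q)A_G(\mathbb R)^\circ\backslash G(\bA))$. Here
$A_G$ is the split part of the center, and $f_\infty$ is the archimedean function
of \cite{K92b}.

\smallskip
Put $f_{r,1}=b_r(\phi_{r,1})$ and $K=K^pI^+$. For an irreducible smooth
representation $\pi_p$ of $G(\Q_p)$, let $V(\pi_p)$ be the representation of the
Weil group of $\Q_p$ obtained by composing its Langlands parameter with the
representation $r_{\mu^*}$ of the dual group. Geometric Frobenius elements
$\Phi_p$ correspond to uniformizers. The semi-simple $L$-factor is defined by
\[
\log L^{ss}(s,\pi_p,r_{\mu^*})
=\sum_{r\ge1}\Tr(\Phi_p^r,V(\pi_p)^{\mathcal I})\,\frac{p^{-rs}}r,
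\]
and $Z_\fp^{ss}(s,\A_1)$ is defined in the same way from the left side of
\eqref{traces} below.

\begin{cor}\label{zeta}
For all $r\ge1$ and all $\pi_p$,
\begin{gather}
\tr\pi_p(f_{r,1})=\dim(\pi_p^{I^+})\,p^{r(d-1)/2}\,
\Tr(\Phi_p^r,V(\pi_p)^{\mathcal I}),\label{spectral}\\
\sum_i(-1)^i\Trss\big(\Phi_p^r,H^i(\A_1\otimes\bar\Q_p,\Ql)\big)
=\Tr(1_{K^p}\otimes f_{r,1}\otimes f_\infty,\ \mathrm L^2).\label{traces}
\end{gather}
Let $m(\cdot)$ denote multiplicity in $\mathrm L^2$, and put
$a(\pi_f)=\sum_{\pi_\infty}m(\pi_f\otimes\pi_\infty)\tr\pi_\infty(f_\infty)$. Then
\[
Z_\fp^{ss}(s,\A_1)=\prod_{\pi_f}
L^{ss}\big(s-\tfrac{d-1}2,\pi_p,r_{\mu^*}\big)^{a(\pi_f)\dim\pi_f^K}.
\]
\end{cor}

\begin{proof}
For \eqref{spectral} we may assume $\pi_p^{I^+}\ne0$. Then $\pi_p$ is a
subquotient of some $i_B^G(\xi)$ with $\xi_1,\dots,\xi_d$ tame and $\xi_0$
unramified \cite{Ro}, and $V(\pi_p)=\bigoplus_{j=1}^d(\xi_0\xi_j)^{-1}$. The
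character $\xi_j\circ N_{L/\Q_p}$ takes the value $\xi_j(p)^r$ at $p$, and it is
unramified if and only if $\xi_j$ is. So \eqref{spectral} follows from Theorem
\ref{main}(iii).

By properness and the Lefschetz formula for semi-simple traces \cite[\S3.1]{HN},
the left sides of \eqref{traces} and \eqref{count} agree. Hence \eqref{traces}
follows from Theorem \ref{main}(i), (ii) and the two results quoted above.
Finally, expand the right side of \eqref{traces} over the constituents of
$\mathrm L^2$, insert \eqref{spectral}, multiply by $p^{-rs}/r$, and sum over $r$.
\end{proof}

\end{document}
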